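\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\hth}{\hat\theta}

\title{On the taut string of Brownian motion with parabolic drift\\ and the exact risk of total variation denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The taut string approximates a path uniformly, with accuracy $c/2$ and with minimal total variation. Applied to the partial sums of noisy observations, its slope is the total variation denoising estimator, or fused lasso. We find the law of this slope for Brownian motion with parabolic drift. Its density is expressed with Airy functions, and as $c$ grows it concentrates monotonically towards Chernoff's distribution. This law is the pointwise limit distribution of the estimator when the penalty has the classical order $n^{1/3}$. From it we obtain the exact asymptotic risk for every signal $f$ of bounded variation, and we show that the total squared error is, in expectation, asymptotically half the number of constant pieces of the fit. We also solve the tuning problem. The least possible mean squared error is $(0.664\ldots\int|f'|^{2/3}+o(1))\,n^{-2/3}$, which is the constant of isotonic regression, although $f$ need not be monotone on any interval. A data-driven penalty attains it, and no penalty of order $n^{1/3}$ does.
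\end{abstract}

\section{Introduction}

Let $F$ be a real continuous function on a compact interval and let $c>0$. \L ochowski \cite{Loc} proved that the least total variation of a function $g$ with $\|F-g\|_\infty\le c/2$ is the truncated variation
\[
TV^c(F)=\sup_{t_0<\dots<t_m}\sum_{i=1}^m\big(|F(t_i)-F(t_{i-1})|-c\big)_+ ,
\]
and he computed its Laplace transform at an exponential time for Brownian motion with linear drift. Up to boundary terms, one function solves this problem for all the tilted paths $F(t)-\mu t$ at once. It is the \emph{taut string}, the shortest curve in the tube of width $c$ around the graph of $F$.

The main use of the string is to recover a signal from noise. Suppose that we observe
\begin{equation}\label{model}
y_i=\theta_i+\xi_i,\qquad \theta_i=f(i/n),\qquad i=1,\dots,n,
\end{equation}
where the $\xi_i$ are independent standard normal variables. The slopes of the string with $c=2\lambda$ around the partial sums of $y$ form the vector
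\begin{equation}\label{tvd}
\hth^\lambda=\operatorname*{argmin}_{v\in\R^n}\Big\{\tfrac12\|y-v\|^2+\lambda\, TV(v)\Big\},\qquad TV(v)=\sum_{i<n}|v_{i+1}-v_i|,
\end{equation}
known as total variation denoising or the fused lasso \cite{ROF,MvdG,DK}. Here $\|\cdot\|$ is the Euclidean norm. Put
\[
R_n(\lambda)=\E\|\hth^\lambda-\theta\|^2 .
\]
If $f$ has bounded variation and $\lambda$ is of order $n^{1/3}$, the total squared error is of order at most $n^{1/3}$ \cite{MvdG}, and this is the minimax order \cite{DJ}. Three questions remain. What is the law of the error? What is the exact size of the risk? Which penalty is best?

We answer all three. Near a point where $f'=a$, the problem becomes that of the string of
\[
X(t)=W(t)+\tfrac12at^2,\qquad t\in\R,
\]
where $W$ is a two-sided Brownian motion. Let $Z_{a,c}$ be the slope of this string at $0$, and let $r=c/2$. We will show that $Z_{a,c}$ has the density
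\begin{equation}\label{density}
\mu\mapsto\int_0^\infty\!\!\int_0^\infty k(s)k(u)\,\frac{\sinh (ar\ell)}{a}\,
\exp\Big\{-\frac\ell2\Big(\mu-\frac{a(s-u)}2\Big)^2-\frac{a^2\ell^3}{24}\Big\}\,ds\,du,\qquad \ell=s+u,
\end{equation}
where, for $a\neq0$, $b=(2|a|)^{1/3}$ and $z=2q/b^2$,
\begin{equation}\label{airy}
\int_0^\infty e^{-qs}k(s)\,ds=\frac{b/\pi}{\Ai(z-br)\Bi(z+br)-\Bi(z-br)\Ai(z+br)} .
\end{equation}
We will also show that $|Z_{a,c}|$ decreases stochastically in $c$. As $c\to\infty$, $Z_{a,c}$ tends in law to $|4a|^{1/3}V$, where $V=\operatorname{argmin}_t(W(t)+t^2)$ has Chernoff's distribution \cite{Che}. Set
\[
\rho(a,c)=\E Z_{a,c}^2,\qquad \kappa=4^{2/3}\,\E V^2=0.664\ldots;
\]
the numerical value comes from \cite{GW}.

Let $\mathcal V$ be the class of c\`adl\`ag functions of bounded variation on $[0,1]$ which are continuous at $1$. For $f\in\mathcal V$ let $f'$ be its almost everywhere derivative. Let $D(\lambda)$ be the number of constant pieces of $\hth^\lambda$. If $\lambda_n/n^{1/3}\to c/2\in(0,\infty)$, we will prove that
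\begin{equation}\label{i-law}
n^{1/3}\big(\hth^{\lambda_n}_{\lceil nx\rceil}-f(x)\big)\Longrightarrow Z_{f'(x),c}
\end{equation}
at every interior point of differentiability, and that for every $f\in\mathcal V$
\begin{equation}\label{i-risk}
\lim_{n\to\infty}\frac{R_n(\lambda_n)}{n^{1/3}}=\lim_{n\to\infty}\frac{\E D(\lambda_n)}{2\,n^{1/3}}=\int_0^1\rho(f'(x),c)\,dx .
\end{equation}
Finally, for a penalty $\hat\lambda$ chosen from the data by Stein's unbiased risk estimate, and for every $f\in\mathcal V$,
\begin{equation}\label{i-oracle}
\lim_{n\to\infty}\frac{\E\inf_{\lambda\ge0}\|\hth^\lambda-\theta\|^2}{n^{1/3}}
=\lim_{n\to\infty}\frac{\E\|\hth^{\hat\lambda}-\theta\|^2}{n^{1/3}}
=\kappa\int_0^1|f'(x)|^{2/3}dx .
\end{equation}
For smooth strictly monotone $f$, the right-hand side of (\ref{i-oracle}) is the risk constant of isotonic regression \cite{Dur}. Thus tuned total variation denoising pays nothing, to first order, for not knowing where $f$ increases and where it decreases. The constant in (\ref{i-risk}) is always strictly larger than the one in (\ref{i-oracle}).

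\begin{rem}
For noise of variance $\sigma^2$ one applies the results to $y/\sigma$. The constant in (\ref{i-oracle}) is then multiplied by $\sigma^{4/3}$, and (\ref{i-risk}) gives $R_n\sim\frac12\sigma^2\,\E D$. All limits are for a fixed $f$. We do not determine the exact constant in the maximal risk over a ball of $\mathcal V$.
\end{rem}

The two extreme members of the family $Z_{a,c}$ were known. For $c=\infty$ the string becomes the convex minorant, and the Airy formula for its slope is due to Groeneboom \cite{Gro}; see \cite{GLT} for a derivation by parabolic equations. For $a=0$ the string was studied by Lifshits and Setterqvist \cite{LS}, Schertzer \cite{Sch} connected it with the $c$-extrema of the path, and Lifshits and Podchishchailov \cite{LP} found the distribution of its slope with the help of truncated variation. In the physics literature, Le Doussal and Monthus \cite{LDM} described the $c$-extrema of $X$ in terms of Airy functions, using path integrals and renormalization. The kernel $k$ and equation (\ref{dc}) below are the counterparts of their blocks and renormalization equations.

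On the statistical side, Mammen and van de Geer \cite{MvdG} discussed pointwise limits. They observed that, for large penalties, the estimator behaves like isotonic regression where $f$ is monotone. Later work, such as \cite{GLCS,Cha}, gives global and pointwise risk bounds up to constants or logarithms. The rescaling behind (\ref{i-law}) is the usual one in cube-root asymptotics. What is new, as far as we know, is the identification of the limit law, its monotonicity in $c$, and the exact results (\ref{i-risk}) and (\ref{i-oracle}).

Section 2 collects the deterministic properties of strings. Section 3 treats Brownian motion with parabolic drift. In Section 4 we prove (\ref{i-law}) and (\ref{i-risk}), and in the last section we prove (\ref{i-oracle}).

\section{The taut string of a continuous function}

\subsection{Definitions and notation}

Throughout, $r=c/2$. Let $F$ be continuous on an open interval $I$. A continuous function $g$ on $I$ is a \emph{$c$-string} of $F$ if
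\begin{itemize}
\item $|g-F|\le r$;
\item $g$ is convex on every interval on which $g>F-r$;
\item $g$ is concave on every interval on which $g<F+r$.
\end{itemize}
Near each point $g$ is convex or concave. Hence it has one-sided derivatives, which agree outside a countable set. The definition is preserved when the same affine function is added to $F$ and $g$.

Let $S$ and $G$ be the piecewise linear functions on $[0,n]$ which interpolate the partial sums of $y$ and of $\hth=\hth^\lambda$, with $S(0)=G(0)=0$. The optimality conditions for (\ref{tvd}) are
\begin{equation}\label{kkt}
G(n)=S(n),\qquad |G-S|\le\lambda,\qquad G(j)-S(j)=\lambda\operatorname{sgn}(\hth_{j+1}-\hth_j)\ \text{ if }\hth_{j+1}\ne\hth_j .
\end{equation}
So $G$ is a $2\lambda$-string of $S$ on $(0,n)$. Equivalently, $y-\hth=\Pi(y)$, where $\Pi$ is the Euclidean projection onto
\[
\mathcal K=\Big\{u\in\R^n:\ \sum_{i\le n}u_i=0,\ \Big|\sum_{i\le j}u_i\Big|\le\lambda\text{ for all }j\Big\}.
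\]
Summation by parts gives $\max_{u\in\mathcal K}\langle u,v\rangle=\lambda TV(v)$. The map $y\mapsto\hth$ is $1$-Lipschitz.

Let $e=\hth-\theta=\xi-\Pi(\theta+\xi)$ be the error, and let $\tilde e$ be the error for another signal $\tilde\theta$ and the same noise. Projections satisfy $\|\Pi y-\Pi\tilde y\|^2\le\langle\Pi y-\Pi\tilde y,y-\tilde y\rangle$. Therefore
\begin{equation}\label{stab}
\|e-\tilde e\|^2\le2\lambda\,TV(\theta-\tilde\theta).
\end{equation}

\subsection{Uniqueness and stability}

\begin{lem}\label{l-comp}
If $g_1,g_2$ are $c$-strings of $F$, then $|g_1-g_2|$ is convex. If the oscillation of $F$ on $[t-\delta,t+\delta]\subset I$ is at most $c$, then every $c$-string satisfies $|g'(t\pm)|\le c/\delta$.
\end{lem}

\begin{proof}
Where $g_1>g_2$ we have $g_1>F-r$ and $g_2<F+r$, so $g_1-g_2$ is convex there. The same holds with the indices exchanged. A continuous nonnegative function which is convex on each component of the set where it is positive is convex.

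Under the second assumption, some constant $g_0$ is a $c$-string on $(t-\delta,t+\delta)$. The convex function $|g-g_0|$ takes values in $[0,c]$, so its one-sided derivatives at $t$ are bounded by $c/\delta$.
\end{proof}

\begin{lem}\label{l-conv}
Let $F:\R\to\R$ be continuous, and suppose that no affine function stays within distance $r$ of $F$. Then $F$ has exactly one $c$-string $g$ on $\R$.

Let $F_n\to F$ locally uniformly and $c_n\to c$. Let $g_n$ be a $c_n$-string of $F_n$ on an interval $I_n$, where every compact set lies in $I_n$ for large $n$. Then $g_n\to g$ locally uniformly, and $g_n'(t\pm)\to g'(t)$ wherever $g$ is differentiable.
\end{lem}

\begin{proof}
By Lemma \ref{l-comp}, on each compact set the $g_n$ are eventually uniformly Lipschitz. So every subsequence has a further subsequence which converges locally uniformly. If the limit exceeds $F-r$ on a compact interval, then the $g_n$ are eventually convex there, and so is the limit. Concavity is treated in the same way. Hence the limit is a $c$-string. Taking for $F_n$ piecewise linear interpolations of $F$ and using (\ref{kkt}), we get existence.

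For two strings on $\R$, the function $|g_1-g_2|$ is convex and bounded, hence constant. If $g_1-g_2$ is a positive constant, then $g_1$ is convex and $g_2$ is concave, so both are affine. This is excluded, and uniqueness follows.

Finally, near any $t$ the $g_n$ are eventually all convex or all concave. This gives the convergence of derivatives.
\end{proof}

\subsection{The sign of the slope}

Suppose that $F$ is unbounded on each half-line, and fix $t$. For $z\in[-r,r]$ consider the statement that the path
\[
v\mapsto z+F(t\pm v)-F(t),\qquad v\ge0,
\]
hits $r$ before $-r$. If it holds for some $z$, it holds for all larger $z$. Let $Y_\pm$ be the infimum of those $z$ for which it holds. Note that $Y_+$ depends only on the increments of $F$ after $t$, and $Y_-$ only on those before $t$.

\begin{lem}\label{l-switch}
Let $g$ be a $c$-string of $F$ on $\R$ which is differentiable at $t$. If $Y_+<Y_-$, then $g'(t)\ge0$. If $Y_+>Y_-$, then $g'(t)\le0$.
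\end{lem}

\begin{proof}
Assume that $g'(t)<0$ and put $z=F(t)-g(t)$. Suppose that $z>Y_+$. Using the path started at a point of $(Y_+,z)$, we find $u>t$ such that
\[
F+r>g(t)\ \text{ on }[t,u],\qquad F(u)-r>g(t).
\]
Just after $t$ we have $g<g(t)$. As long as this lasts within $[t,u]$, we have $g<F+r$, so $g$ is concave and keeps decreasing. Thus $g(u)<g(t)<F(u)-r$, which is impossible. Hence $z\le Y_+$.

The same argument with time and space both reversed gives $z\ge Y_-$. So $g'(t)<0$ implies $Y_-\le Y_+$. The second assertion follows on replacing $F$ by $-F$.
\end{proof}

\section{The slope of the string of Brownian motion with parabolic drift}

Almost surely $X(t)=W(t)+at^2/2$ satisfies the assumptions of Lemmas \ref{l-conv} and \ref{l-switch}. Let $g$ be its $c$-string. The process $v\mapsto X(t+v)-X(t)-atv$ has the law of $X$. Hence the law of the pair $(g'(t-)-at,\,g'(t+)-at)$ does not depend on $t$. It follows that $g$ is almost surely differentiable at each fixed $t$, and that
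\begin{equation}\label{stat}
g'(t)\overset{d}{=}Z_{a,c}+at,\qquad\text{where } Z_{a,c}=g'(0).
\end{equation}
By time reversal and change of sign, $Z_{a,c}$ is symmetric and its law depends on $a$ only through $|a|$. Brownian scaling gives
\begin{equation}\label{scal}
Z_{a,c}\overset{d}{=}s\,Z_{a/s^3,\,cs},\qquad s>0 .
\end{equation}
By Lemma \ref{l-conv}, the law of $Z_{a,c}$ is weakly continuous in $a$.

\subsection{The crossing kernel}

Let $\beta$ be a three-dimensional Bessel process, started at $\delta$ under $\E_\delta$, and let $T$ be its hitting time of $c$. Define a measure on $(0,\infty)$ by
\[
k(ds)=\frac1c\,\E_0\Big[\exp\Big(-a\int_0^T(\beta_v-r)\,dv\Big);\,T\in ds\Big].
\]

\begin{lem}\label{l-k}
The measure $k$ does not change when $a$ is replaced by $-a$. It has a density which is positive and log-concave on $(0,\infty)$. For $q\ge|a|r$, its Laplace transform is given by (\ref{airy}) if $a\ne0$, and by $\sqrt{2q}/\sinh(c\sqrt{2q})$ if $a=0$.
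\end{lem}

\begin{proof}
Let $w_q$ be the solution of
\[
w''(x)=2\big(q+a(x-r)\big)w(x),\qquad w(0)=0,\quad w'(0)=1 .
\]
The Feynman--Kac formula for $\beta$, applied to $w_q(x)/x$, gives $\int e^{-qs}k(ds)=1/w_q(c)$.

If $\tilde w_q$ corresponds to $-a$, then $\tilde w_q(c-x)$ solves the same equation as $w_q$. Evaluating their Wronskian at $0$ and at $c$ gives $\tilde w_q(c)=w_q(c)$. For $a>0$ the solutions are combinations of $\Ai$ and $\Bi$ at $z+b(x-r)$. The identity $\Ai\Bi'-\Ai'\Bi=1/\pi$ then gives (\ref{airy}).

The function $q\mapsto w_q(c)$ is entire of order $1/2$. Its zeros are the numbers $-\gamma_j$, where $\gamma_j$ are the Dirichlet eigenvalues of $-\frac12\partial_x^2+a(x-r)$ on $[0,c]$. They are real, and $\gamma_j>-q_0$ for $q_0=|a|r$. By Hadamard's theorem,
\[
\frac{w_{q_0}(c)}{w_{q_0+q}(c)}=\prod_j\Big(1+\frac q{q_0+\gamma_j}\Big)^{-1}.
\]
So $e^{-q_0s}k(ds)$ is a multiple of the law of a convergent sum of independent exponential variables. This law has support $[0,\infty)$. It is log-concave, since log-concavity is preserved by convolutions and weak limits.
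\end{proof}

We write $k(s)$ for the density and put $k(s)=0$ for $s\le0$. Until further notice $a>0$. Define
\begin{align*}
J_\pm(t,u)&=k(u-t)\exp\big\{\pm ar(t+u)-a^2(u^3-t^3)/6\big\},\\
H_\pm(t)&=\int_\R k(u-t)\exp\big\{\pm aru-a^2u^3/6\big\}\,du,\\
h_\pm(t)&=\int_\R J_\pm(t,u)\,du=e^{\pm art+a^2t^3/6}H_\pm(t).
\end{align*}
For $0<\delta<c$, let $\pi_\pm(t,\delta,c)$ be the probability that $v\mapsto\delta\pm(X(t+v)-X(t))$ hits $c$ before $0$.

\begin{lem}\label{l-h}
We have $\pi_\pm(t,\delta,c')/\delta\to h_\pm(t)$ as $\delta\downarrow0$ and $c'\to c$. The functions $h_\pm$ are continuous in $(t,c)$, they have continuous derivatives in $c$, and
\begin{equation}\label{dc}
\partial_ch_\pm(t)=-\int_\R J_\pm(t,u)\,h_\mp(u)\,du .
\end{equation}
\end{lem}

\begin{proof}
Let $A$ be the event which defines $\pi_\pm(t,\delta,c)$, and let $\tau$ be the hitting time of $c$. Brownian motion started at $\delta$ hits $c$ before $0$ with probability $\delta/c$, and given this it is a Bessel process up to that time. Girsanov's theorem and integration by parts give, for bounded $\psi$,
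\begin{equation}\label{girs}
\frac1\delta\E[\psi(t+\tau);A]=\frac1c\,\E_\delta\big[\psi(t+T)e^{\Theta}\big],
\end{equation}
where
\[
\Theta=\pm a\Big((t+T)c-t\delta-\int_0^T\beta_v\,dv\Big)-\frac{a^2}6\big((t+T)^3-t^3\big).
\]
Since $(t+T)^3-t^3\ge T^3/4$, we have
\begin{equation}\label{dom}
\Theta\le ac|t|+acT-a^2T^3/24 .
\end{equation}
The pair $(T,\int_0^T\beta)$ is continuous in law in $(\delta,c)$, including at $\delta=0$. For $\delta=0$, the right-hand side of (\ref{girs}) equals $\int J_\pm(t,u)\psi(u)\,du$; for the lower sign we use the symmetry in Lemma \ref{l-k}. Dominated convergence now gives the first assertion and the continuity of $h_\pm$ and $\pi_\pm$. It also follows from (\ref{dom}) that $\pi_\pm(t,\delta,c)/\delta\le Ce^{C|t|}$, with $C$ locally bounded in $c$.

By the Markov property at $\tau$,
\[
\pi_\pm(t,\delta,c)-\pi_\pm(t,\delta,c+\varepsilon)=\E\big[\pi_\mp(t+\tau,\varepsilon,c+\varepsilon);A\big].
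\]
Divide by $\delta$ and let $\delta\downarrow0$. Then divide by $\varepsilon$ and let $\varepsilon\downarrow0$. By (\ref{dom}) and dominated convergence we obtain (\ref{dc}) for the right derivative. Its right-hand side equals $-c^{-1}\E_0[h_\mp(t+T)e^\Theta]$, which is continuous in $(t,c)$. So (\ref{dc}) holds for the two-sided derivative.
\end{proof}

\subsection{The density}

\begin{thm}\label{t-density}
For all $a\in\R$ and $c>0$, the variable $Z_{a,c}$ has the density (\ref{density}). For $a=0$ the factor $\sinh(ar\ell)/a$ is read as $r\ell$.
\end{thm}

\begin{proof}
Let $a>0$. For $|z|\le r$, let $p(t,z)$ be the probability that $v\mapsto z+X(t+v)-X(t)$ hits $r$ before $-r$. By the regularity theory for the first boundary value problem \cite[Chapter 3]{Fri}, $p$ is smooth on $\R\times[-r,r]$, and
\[
p_t+\tfrac12p_{zz}+at\,p_z=0,\qquad p(t,-r)=0,\qquad p(t,r)=1 .
\]
By Lemma \ref{l-h}, $p_z(t,-r)=h_+(t)$ and $p_z(t,r)=h_-(t)$.

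Consider the variables $Y_\pm$ of Lemma \ref{l-switch} for $F=X$ at time $t$. They are independent, and $Y_+$ has the continuous distribution function $p(t,\cdot)$. Since $X(-\,\cdot)$ has the law of $X$, the distribution function of $Y_-$ is $\check p(t,\cdot)=p(-t,\cdot)$. Put
\[
\Psi(t)=\Prob(Y_+<Y_-)=\int_{-r}^rp\,\check p_z\,dz .
\]
Lemma \ref{l-switch} and (\ref{stat}) give
\[
\Prob(Z_{a,c}>-at)\le\Psi(t)\le\Prob(Z_{a,c}\ge-at).
\]
As $\Psi$ is continuous and $Z_{a,c}$ is symmetric, this means that
\begin{equation}\label{Psi}
\Psi(t)=\Prob(Z_{a,c}\le at).
\end{equation}

We have $\check p_t=\frac12\check p_{zz}-at\,\check p_z$, and $\check p_t=0$ at $z=\pm r$. Integrating by parts,
\begin{align}
\Psi'(t)&=\int_{-r}^r(p_t\check p_z-p_z\check p_t)\,dz=-\frac12\int_{-r}^r(p_z\check p_z)_z\,dz\notag\\
&=\tfrac12\big(h_+(t)h_+(-t)-h_-(t)h_-(-t)\big).\label{Psi'}
\end{align}
Since $h_\pm(t)h_\pm(-t)=H_\pm(t)H_\pm(-t)$, we obtain
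\[
\Psi'(t)=\int_0^\infty\!\!\int_0^\infty k(s)k(u)\sinh\big(ar(s+u)\big)\exp\Big\{-\frac{a^2}6\big((s-t)^3+(u+t)^3\big)\Big\}ds\,du .
\]
The density at $\mu$ is $\Psi'(\mu/a)/a$. Completing the square in $\mu$ gives (\ref{density}).

The case $a<0$ follows by symmetry. For $a=0$, let $a\to0$ in (\ref{density}). The kernel $k$ lies between the measures $e^{\pm|a|rs}k_0(ds)$, where $k_0$ is the kernel for $a=0$, and $k_0$ has an exponential moment. So the densities converge boundedly, and we conclude by weak continuity in $a$.
\end{proof}

Integrating over $\mu$ first, we find, with $\ell=s+u$,
\begin{equation}\label{rho}
\rho(a,c)=\int_0^\infty\!\!\int_0^\infty\Big(\frac1\ell+\frac{a^2(s-u)^2}4\Big)\sqrt{\frac{2\pi}\ell}\;\frac{\sinh(ar\ell)}a\,e^{-a^2\ell^3/24}\,k(s)k(u)\,ds\,du<\infty .
\end{equation}

\begin{rem}
For $a=0$ the density and its second moment reduce to
\[
c\,\frac{c\mu\coth(c\mu)-1}{\sinh^2(c\mu)},\qquad \rho(0,c)=r\int_\R\frac{\mu^2}{\sinh^2(c\mu)}\,d\mu=\frac{\pi^2}{6c^2}.
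\]
This recovers the result of \cite{LP}.
\end{rem}

\subsection{Dependence on the width of the tube}

\begin{thm}\label{t-mono}
Let $a\ne0$ and $\mu>0$. The probability $\Prob(|Z_{a,c}|>\mu)$ is strictly decreasing in $c$. As $c\to\infty$, $Z_{a,c}$ tends in law to $|4a|^{1/3}V$.
\end{thm}

\begin{proof}
Let $a>0$. We first show that $H_+/H_-$ is strictly increasing. For $s<u$,
\begin{multline*}
H_+(u)H_-(s)-H_+(s)H_-(u)\\
=2\iint_{v<w}\big[k(w-u)k(v-s)-k(v-u)k(w-s)\big]\sinh\big(ar(w-v)\big)\,e^{-a^2(v^3+w^3)/6}\,dv\,dw .
\end{multline*}
The bracket is nonnegative because $k$ is log-concave. It is positive when $s<v<u<w$. So the integral is positive.

Now define
\[
\Delta(s,u)=k(u-s)\big[H_-(-s)H_+(u)-H_+(-s)H_-(u)\big].
\]
Then $\Delta(-u,-s)=-\Delta(s,u)$, and $\Delta(s,u)>0$ for $u>|s|$. The definitions give
\[
\Delta(s,u)=h_-(-s)J_-(s,u)h_+(u)-h_+(-s)J_+(s,u)h_-(u).
\]
Hence, by (\ref{Psi'}) and (\ref{dc}),
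\[
\partial_c\Psi'(t)=\frac12\int_t^\infty\Delta(t,u)\,du+\frac12\int_{-t}^\infty\Delta(-t,u)\,du .
\]
Since $\Psi(0)=1/2$ for all $c$, for $t>0$ we get
\[
\partial_c\Psi(t)=\frac12\int_{-t}^t\int_s^\infty\Delta(s,u)\,du\,ds .
\]
The triangle $-t<s<u<t$ is invariant under $(s,u)\mapsto(-u,-s)$, so it contributes zero. On the rest of the domain $u>t>|s|$, and therefore $\Delta>0$. Thus $\partial_c\Psi(t)>0$. By (\ref{Psi}) and symmetry, this proves the first assertion.

For the second, recall that $X(v)\to\infty$ as $|v|\to\infty$. Once $c$ exceeds the oscillation of $X$ between $t$ and its minimizers on the two half-lines, we have
\[
Y_\pm=-r-\inf_{v\ge0}\big(X(t\pm v)-X(t)\big).
\]
Hence $\Psi(t)\to\Prob(t_*<t)$, where $t_*$ is the global minimizer of $X$. By scaling, $at_*$ has the law of $(4a)^{1/3}V$.
\end{proof}

Integrating the tails, and using $\rho(0,c)=\pi^2/(6c^2)$ when $a=0$, we obtain the following.

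\begin{cor}\label{c-rho}
For every $a\in\R$, the function $c\mapsto\rho(a,c)$ is strictly decreasing, and it tends to $\kappa|a|^{2/3}$ as $c\to\infty$.
\end{cor}

\section{Application to total variation denoising}

\subsection{The limit distribution}

\begin{thm}\label{t-law}
In (\ref{model}), let the errors be independent and identically distributed with mean $0$ and variance $1$. Let $f$ be any real function which is differentiable at $x\in(0,1)$. If $2\lambda_n/n^{1/3}\to c\in(0,\infty)$, then (\ref{i-law}) holds.
\end{thm}

\begin{proof}
Put $a=f'(x)$ and $c_n=2\lambda_n/n^{1/3}$. For $-n^{1/3}x<t<n^{1/3}(1-x)$ define
\begin{equation}\label{local}
\begin{aligned}
X_n(t)&=n^{-1/3}\big(S(nx+n^{2/3}t)-S(nx)-f(x)n^{2/3}t\big),\\
g_n(t)&=n^{-1/3}\big(G(nx+n^{2/3}t)-S(nx)-f(x)n^{2/3}t\big).
\end{aligned}
\end{equation}
Then $g_n$ is a $c_n$-string of $X_n$, it is determined by $X_n$, and
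\[
g_n'(t-)=n^{1/3}\big(\hth_{\lceil nx+n^{2/3}t\rceil}-f(x)\big).
\]
By differentiability,
\begin{equation}\label{drift}
n^{1/3}\big(\theta_{\lceil nx+n^{2/3}t\rceil}-f(x)\big)\to at\quad\text{locally uniformly in }t .
\end{equation}
By Donsker's theorem and Skorokhod's representation, we may therefore assume that $X_n\to X$ locally uniformly almost surely. Lemma \ref{l-conv} gives $g_n'(0-)\to g'(0)$.
\end{proof}

\subsection{The risk}

From now on the errors are standard normal. For $f\in\mathcal V$, let $\nu$ be the signed measure on $(0,1)$ with $f(x)=f(0)+\nu((0,x])$. Put
\[
M(x)=\sup_{\delta>0}\frac{|\nu|([x-\delta,x+\delta])}{\delta}.
\]
The Hardy--Littlewood inequality bounds the Lebesgue measure of $\{M>u\}$ by $C/u$. Hence $M^{2/3}$ is integrable on $[0,1]$.

Call $f\in\mathcal V$ \emph{$\eta$-monotone} if it is monotone on each interval of length $2\eta$ and constant on $[0,3\eta]$ and on $[1-3\eta,1]$. The next proof uses a maximal run of the fit, as in the min--max formula of \cite{Cha}. We write $\|\cdot\|_{L^4}$ for the norm in $L^4(\Prob)$.

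\begin{lem}\label{l-mom}
Let $f$ be $\eta$-monotone with $\eta<1$, and suppose that $N=\lfloor\eta n\rfloor\ge n^{2/3}$. There is an absolute constant $C$ such that, for all $\lambda>0$, $x\in(0,1]$ and $i=\lceil nx\rceil$,
\[
\|\hth_i-\theta_i\|_{L^4}\le C\Big(\frac1\lambda+\frac\lambda N+\Big(\frac{1+M(x)}n\Big)^{1/3}\Big).
\]
\end{lem}

\begin{proof}
Put $\omega=((1+M(x))/n)^{1/3}$. If $N+1<i<n-N$, let $m=\lfloor\omega^{-2}\rfloor$. Otherwise let $m=N$, and note that $\theta_j$ is then constant for $|j-i|\le N$. In both cases
\[
0\le m\le N,\qquad (m+1)^{-1/2}\le\omega,\qquad |\theta_j-\theta_i|\le2\omega\ \text{ for }|j-i|\le m .
\]
Indeed, in the first case the last difference is at most $2mM(x)/n$. After a change of sign or a reversal of the indices, it is enough to bound $(\hth_i-\theta_i)_+$ when $\theta_j$ is nondecreasing for $|j-i|\le N$.

Let $\{s+1,\dots,u\}$ be the maximal run of indices which contains $i$, lies in $[i-N,i+m]\cap[1,n]$, and on which $\hth_j\ge\hth_i$. Put $\ell=u-s$ and $z=G-S$. Averaging over the run gives
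\[
\hth_i-\theta_i\le2\omega+\frac1\ell\Big(\sum_{j=s+1}^u\xi_j+z(u)-z(s)\Big).
\]
We bound $z(u)-z(s)$ by means of (\ref{kkt}). There are three cases.
\begin{itemize}
\item $\ell>N$. Then $(z(u)-z(s))/\ell\le2\lambda/N$.
\item $m<\ell\le N$. Then $m<N$, so $i>N+1$. Hence $s\ge i-N>0$ and $\hth_s<\hth_{s+1}$. Thus $z(s)=\lambda$ and $z(u)-z(s)\le0$.
\item $\ell\le m$. Then $z(s)=\lambda$ unless $s=0$, and $z(u)=-\lambda$ unless $u=n$. The two exceptions cannot occur together, and $z(0)=z(n)=0$. Thus $z(u)-z(s)\le-\lambda$.
\end{itemize}
Let $A_\ell$ be the largest absolute sum of errors over a run which contains $i$ and has length at most $\ell$. We have shown that
\[
(\hth_i-\theta_i)_+\le2\omega+\frac{2\lambda}N+\sup_{\ell>m}\frac{A_\ell}\ell+\sup_{\ell\ge1}\frac{(A_\ell-\lambda)_+}\ell .
\]
By Doob's inequality $\|A_\ell\|_{L^{12}}\le C\sqrt\ell$. Summing over dyadic ranges of $\ell$, we bound the $L^4$ norm of the first supremum by $C(m+1)^{-1/2}\le C\omega$. In the same way, the part $\ell\ge\lambda^2$ of the second supremum has norm at most $C/\lambda$. For $\ell<\lambda^2$ we use $(A_\ell-\lambda)_+\le A_\ell^3/\lambda^2$. The range $\ell\approx2^j$ then contributes at most $C2^{j/2}/\lambda^2$, and these terms sum to at most $C/\lambda$.
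\end{proof}

Apply the lemma at $x=1/2$ to a function with slope $a$ on $[1/4,3/4]$ and slope $0$ elsewhere. Theorem \ref{t-law} and Fatou's lemma give
\begin{equation}\label{rhobound}
\rho(a,c)\le\|Z_{a,c}\|_{L^4}^2\le C\big(c^{-2}+1+|a|^{2/3}\big).
\end{equation}
Together with weak continuity, this shows that $\rho$ is continuous in $a$.

\begin{thm}\label{t-risk}
If $f\in\mathcal V$ and $2\lambda_n/n^{1/3}\to c\in(0,\infty)$, then
\[
\lim_{n\to\infty}n^{-1/3}R_n(\lambda_n)=\int_0^1\rho(f'(x),c)\,dx .
\]
\end{thm}

\begin{proof}
We have
\[
n^{-1/3}R_n(\lambda_n)=\int_0^1n^{2/3}\,\E\big(\hth_{\lceil nx\rceil}-\theta_{\lceil nx\rceil}\big)^2dx .
\]
Suppose first that $f$ is $\eta$-monotone. For almost every $x$, $f$ is differentiable at $x$ and $M(x)<\infty$. At such a point the integrand tends to $\rho(f'(x),c)$, by Theorem \ref{t-law} and the fourth moment bound of Lemma \ref{l-mom}. The same lemma bounds the integrand by a constant times $(1+M(x))^{2/3}$. Dominated convergence gives the result.

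For general $f$, take a Hahn decomposition of $(0,1)$ for $\nu$. Choose increasing sequences of compact subsets $K_j^+$ and $K_j^-$ of its two parts such that $|\nu|(K_j^c)\to0$, where $K_j=K_j^+\cup K_j^-$. Put
\begin{equation}\label{approx}
f_j(x)=f(0)+\nu\big((0,x]\cap K_j\big).
\end{equation}
The sets $K_j^+$, $K_j^-$ and $\{0,1\}$ are at positive distances from each other. So $f_j$ is $\eta_j$-monotone for some $\eta_j>0$. Moreover $TV(f-f_j)\to0$ and $f_j'=f'1_{K_j}$ almost everywhere. In particular, for almost every $x$ we have $f_j'(x)=f'(x)$ for all large $j$.

By (\ref{stab}), the square roots of $n^{-1/3}R_n(\lambda_n)$ for $f$ and for $f_j$ differ by at most $(c_nTV(f-f_j))^{1/2}$. By (\ref{rhobound}) and dominated convergence, $\int\rho(f_j',c)\to\int\rho(f',c)$. This completes the proof.
\end{proof}

\subsection{The number of constant pieces}

We use the following fact from \cite{TT}. For almost every $y$, the Jacobian of $y\mapsto\hth^\lambda$ is the orthogonal projection onto the vectors which are constant on the pieces of $\hth^\lambda$. In particular its trace is $D(\lambda)$.

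\begin{thm}\label{t-df}
Under the assumptions of Theorem \ref{t-risk},
\[
\lim_{n\to\infty}n^{-1/3}\,\E D(\lambda_n)=2\int_0^1\rho(f'(x),c)\,dx .
\]
\end{thm}

\begin{proof}
We vary the sizes of the signal and of the noise. For $t,\tau>0$, let $R_n(t,\tau)$ be the risk for the data $t\theta+\tau\xi$ and the penalty $\lambda_n$. Put
\[
Q_n(t,\tau)=\E\min_{u\in\mathcal K}\Big\{\tfrac12\|\tau\xi-u\|^2+t\big(\lambda_nTV(\theta)-\langle u,\theta\rangle\big)\Big\}.
\]
The unique minimizer is $u=\Pi(t\theta+\tau\xi)$, and $\tau\xi-u$ is the error of the estimator. The function $Q_n$ is convex in $\tau$. The envelope theorem and Gaussian integration by parts give
\[
Q_n-t\,\partial_tQ_n=\tfrac12R_n(t,\tau),\qquad \partial_\tau Q_n(1,1)=\E\langle\xi,\hth-\theta\rangle=\E D(\lambda_n).
\]
Also $Q_n$ is nonnegative and bounded in $t$, as we see by taking $u$ with $\langle u,\theta\rangle=\lambda_nTV(\theta)$. Integrating $\partial_t(Q_n/t)$, we get
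\[
Q_n(1,\tau)=\frac12\int_1^\infty R_n(t,\tau)\,\frac{dt}{t^2}.
\]

Put $\varrho(t)=\int_0^1\rho(tf'(x),c)\,dx$, which is continuous by (\ref{rhobound}). Dividing the data by $\tau$, and using Theorem \ref{t-risk} and (\ref{scal}), we find
\[
n^{-1/3}R_n(t,\tau)\to\tau^2\int_0^1\rho\big(tf'(x)/\tau,\,c/\tau\big)\,dx=\tau^4\varrho(t/\tau^4).
\]
Suppose that $f$ is $\eta$-monotone. For fixed $\tau$, Lemma \ref{l-mom} bounds $n^{-1/3}R_n(t,\tau)$ by a constant times $1+t^{2/3}$, for all large $n$ and all $t$. Hence
\begin{equation}\label{Qlim}
n^{-1/3}Q_n(1,\tau)\to\frac12\int_{\tau^{-4}}^\infty\varrho(v)\,\frac{dv}{v^2}.
\end{equation}
Replacing $\theta$ by $\tilde\theta$ changes $Q_n(1,\tau)$ by at most $2\lambda_nTV(\theta-\tilde\theta)$. So the approximation (\ref{approx}) and the bound (\ref{rhobound}) extend (\ref{Qlim}) to all $f\in\mathcal V$.

The right-hand side of (\ref{Qlim}) has derivative $2\varrho(1)$ at $\tau=1$. The functions on the left are convex in $\tau$, so their derivatives at $1$ converge to this value.
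\end{proof}

\section{The optimal choice of the penalty}

Let $\hat\lambda$ minimize Stein's criterion
\[
U(\lambda)=\|y-\hth^\lambda\|^2+2D(\lambda)
\]
over the grid $\{2^jn^{1/3}:\ j=0,1,\dots,\lfloor\log_2n\rfloor\}$. In case of a tie we take the smallest minimizer.

\begin{thm}\label{t-oracle}
For every $f\in\mathcal V$, each of the quantities
\[
n^{-1/3}\,\E\inf_{\lambda\ge0}\|\hth^\lambda-\theta\|^2,\qquad n^{-1/3}\inf_{\lambda\ge0}R_n(\lambda),\qquad n^{-1/3}\,\E\|\hth^{\hat\lambda}-\theta\|^2
\]
tends to $\kappa\int_0^1|f'(x)|^{2/3}dx$. Every deterministic sequence $\lambda_n$ for which $n^{-1/3}R_n(\lambda_n)$ has this limit satisfies $\lambda_n/n^{1/3}\to\infty$.
\end{thm}

The first quantity is the smallest of the three. We bound it from below in the next two subsections, and we bound the other two from above in the last one.

\subsection{The lower bound for deterministic penalties}

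\begin{lem}\label{l-lower}
Let $f\in\mathcal V$ and $c_n=2\lambda_n/n^{1/3}$. If $c_n\to0$, then $n^{-1/3}R_n(\lambda_n)\to\infty$. If $c_n\to\infty$, then
\[
\liminf_{n\to\infty}n^{-1/3}R_n(\lambda_n)\ge\kappa\int_0^1|f'(x)|^{2/3}dx .
\]
\end{lem}

\begin{proof}
Let $e_n(x)=n^{1/3}(\hth_{\lceil nx\rceil}-\theta_{\lceil nx\rceil})$ for $x\in(0,1]$, and $e_n(x)=0$ elsewhere. For $\delta,L>0$ put
\[
\mathcal E_n(x)=e_n(x)^2+\frac\delta{2L}\int_{-L}^Le_n(x+tn^{-1/3})^2\,dt .
\]
By Fubini's theorem,
\begin{equation}\label{fub}
\int_0^1\E\,\mathcal E_n(x)\,dx\le(1+\delta)\,n^{-1/3}R_n(\lambda_n).
\end{equation}
Fix a point $x\in(0,1)$ of differentiability and put $a=f'(x)$. Take $X_n$ and $g_n$ from (\ref{local}), realized so that $X_n\to X$ locally uniformly almost surely. By (\ref{drift}),
\[
e_n(x+tn^{-1/3})=g_n'(t-)-at+o(1)\quad\text{uniformly for }|t|\le L .
\]
So along any subsequence on which $\mathcal E_n(x)$ is bounded, $g_n'$ is bounded in $L^2[-L,L]$.

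If $c_n\to0$, then $g_n\to X$ uniformly on $[-L,L]$. Since $X$ is not absolutely continuous, there is no such subsequence. Thus $\mathcal E_n(x)\to\infty$ almost surely. Fatou's lemma and (\ref{fub}) give the first assertion.

Now let $c_n\to\infty$ and $a>0$. Let $C_L$ be the greatest convex minorant of $X$ on $[-L,L]$. Almost surely $0$ is not a contact point, so $C_L$ is differentiable there. We claim that
\begin{equation}\label{claim}
\liminf_{n\to\infty}\mathcal E_n(x)\ge\min\big\{C_L'(0)^2,\ \delta a^2L^2/24\big\}.
\end{equation}
Suppose that the lower limit is less than the second term, and pass to a subsequence which attains it. For large $n$ we then have
\begin{equation}\label{small}
\int_{-L}^L(g_n'(t)-at)^2dt<\frac{a^2L^3}{12}.
\end{equation}
The oscillation of $g_n-X_n$ on $[-L,L]$ is therefore bounded. As $c_n\to\infty$, the string eventually touches at most one wall of the tube on this interval.

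If $g_n$ were concave on $(0,L)$, then $g_n'$ would be nonincreasing there, and so
\[
\int_0^L(g_n'(t)-at)^2dt\ge\int_0^La^2(t-L/2)^2dt=\frac{a^2L^3}{12}.
\]
This contradicts (\ref{small}). The same argument applies on $(-L,0)$. Hence $g_n$ touches the upper wall on both sides of $0$, and it does not touch the lower wall on $[-L,L]$.

It follows that $g_n-c_n/2$ is a convex minorant of $X_n$ on $[-L,L]$ which is affine between its contact points. Near $0$ it therefore equals the greatest convex minorant of $X_n$ on $[-L,L]$. These minorants converge uniformly to $C_L$. So $g_n'(0-)\to C_L'(0)$, and (\ref{claim}) is proved.

For large $L$, $C_L'(0)$ equals the slope at $0$ of the greatest convex minorant of $X$ on $\R$. This slope has the law of $(4a)^{1/3}V$ \cite{Gro}. The case $a<0$ is symmetric, and for $a=0$ we use $\mathcal E_n\ge0$. Insert (\ref{claim}) in (\ref{fub}) by Fatou's lemma. Let $L\to\infty$, again using Fatou's lemma, and then let $\delta\downarrow0$.
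\end{proof}

Every sequence $c_n$ has a subsequence which converges in $[0,\infty]$. If the limit $c$ lies in $(0,\infty)$, then Theorem \ref{t-risk} and Corollary \ref{c-rho} give a limiting risk strictly greater than $\kappa\int|f'|^{2/3}$. Together with Lemma \ref{l-lower}, this proves the last assertion of Theorem \ref{t-oracle}, and also
\begin{equation}\label{detlower}
\liminf_{n\to\infty}n^{-1/3}\inf_{\lambda\ge0}R_n(\lambda)\ge\kappa\int_0^1|f'(x)|^{2/3}dx .
\end{equation}

\subsection{The lower bound for penalties depending on the data}

Put $d(\lambda)=\|\hth^\lambda-\theta\|$. This is a $1$-Lipschitz function of $\xi$. The Gaussian Poincar\'e and concentration inequalities give
\[
\E d(\lambda)\ge R_n(\lambda)^{1/2}-1,\qquad\Prob\big(d(\lambda)\le\E d(\lambda)-\log n\big)\le e^{-(\log n)^2/2}.
\]
By strong convexity in (\ref{tvd}),
\[
\|\hth^\lambda-\hth^{\lambda'}\|^2\le|\lambda-\lambda'|\;\big|TV(\hth^\lambda)-TV(\hth^{\lambda'})\big|\le2\sqrt n\,|\lambda-\lambda'|\;\|\hth^\lambda-\hth^{\lambda'}\| .
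\]
So $d$ is $2\sqrt n$-Lipschitz in $\lambda$. By (\ref{kkt}) it is constant for $\lambda\ge2\sum|y_i|$, and $2\sum|y_i|\le n^2$ with probability tending to one.

Take a union bound over the multiples of $1/n$ in $[0,n^2]$. With probability tending to one,
\[
\inf_{\lambda\ge0}d(\lambda)\ge\inf_{\lambda\ge0}R_n(\lambda)^{1/2}-\log n-3 .
\]
By (\ref{detlower}), the first quantity in Theorem \ref{t-oracle} has lower limit at least $\kappa\int|f'|^{2/3}$.

\subsection{The upper bound}

We need two more published facts. First, $D(\lambda)$ is nonincreasing in $\lambda$, because coordinates which are fused stay fused \cite{FHHT}. Second, every Lipschitz map $e:\R^n\to\R^n$ satisfies the second-order Stein formula
\begin{equation}\label{stein}
\E\big(\langle\xi,e(\xi)\rangle-\operatorname{div}e(\xi)\big)^2=\E\|e(\xi)\|^2+\E\operatorname{tr}\big((\nabla e(\xi))^2\big);
\end{equation}
see Bellec and Zhang \cite{BZ}, who also use it to analyse tuning by Stein's criterion.

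Let $L_j$, $R_j$, $D_j$ and $U_j$ be the total squared error, the risk, the number of pieces and the criterion for the penalty $2^jn^{1/3}$. Let $\hat\jmath$ be the selected index, and put $b_j=R_j+n^{1/3}$. Then
\[
U_j=\|\xi\|^2+L_j-2\Gamma_j,\qquad\text{where }\Gamma_j=\langle\xi,\hth^{2^jn^{1/3}}-\theta\rangle-D_j .
\]
The Jacobian of the estimator is a projection of rank $D_j$. So (\ref{stein}) and Theorem \ref{t-df} give
\[
\E\Gamma_j^2=R_j+\E D_j\le R_j+\E D_0\le Cb_j,
\]
where $C$ depends only on $f$. By the Poincar\'e inequality, $\operatorname{Var}L_j\le4R_j$. Hence $\zeta_j=|L_j-R_j|+2|\Gamma_j|$ satisfies $\E\zeta_j^2\le Cb_j$.

Fix $\delta\in(0,1)$ and put $\Omega=\sum_j(\zeta_j-\delta b_j)_+$. Since $(u-v)_+\le u^2/(4v)$ for $v>0$, we have $\E\Omega\le C\delta^{-1}\log n$. Moreover $\zeta_j\le\delta b_j+\Omega$ for all $j$ simultaneously. For any $j$, the inequality $U_{\hat\jmath}\le U_j$ gives $R_{\hat\jmath}-\zeta_{\hat\jmath}\le R_j+\zeta_j$. Therefore
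\[
(1-\delta)\,b_{\hat\jmath}\le(1+\delta)\,b_j+2\Omega,\qquad L_{\hat\jmath}+n^{1/3}\le(1+\delta)\,b_{\hat\jmath}+\Omega .
\]
Taking expectations, we obtain
\[
\E L_{\hat\jmath}+n^{1/3}\le\frac{(1+\delta)^2}{1-\delta}\,\big(R_j+n^{1/3}\big)+O(\log n).
\]
Divide by $n^{1/3}$, let $n\to\infty$ with $j$ fixed, and then let $\delta\downarrow0$. By Theorem \ref{t-risk}, the upper limit of the third quantity in Theorem \ref{t-oracle} is at most
\[
\lim_{n\to\infty}n^{-1/3}R_j=\int_0^1\rho(f'(x),2^{j+1})\,dx .
\]
The same bound clearly holds for the second quantity. As $j\to\infty$, the integral decreases to $\kappa\int|f'|^{2/3}$, by Corollary \ref{c-rho} and (\ref{rhobound}). This completes the proof of Theorem \ref{t-oracle}. \qed

\end{document}
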